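# Counting level one automorphic representations of the anisotropic group of type F₄ through its classical subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf F_4$ be the $\mathbb Q$-group of type $F_4$ that is compact over $\mathbb R$ and split at all primes. Shan found a formula for the number of its level one automorphic representations with a given archimedean component, by enumerating on a computer the conjugacy classes of two large finite groups. We derive such a formula by hand from Gross's description of these groups and the known class lists of $W(E_8)$ and $G_2(\mathbb Z)$. We also give short proofs of Shan's classification of the possible Sato–Tate groups and, under the same conjectures of Arthur and Langlands, of the multiplicity formulas and the resulting count for $\mathrm{GL}_{26}$.

## 1. Introduction

### 1.1. The question

One would like to count the geometric Galois representations of conductor one with prescribed image and Hodge–Tate weights. Chenevier and Renard [CR] approach this through an automorphic problem.

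**Question.** Let $G$ be a semisimple $\mathbb Q$-group with a reductive $\mathbb Z$-model.

1. How many level one automorphic representations of $G$ have a given archimedean component?
2. How are they distributed among Sato–Tate groups?

For $G=\mathbf F_4$, part 1 is answered by [Sh, Theorem C], the main computational result of that paper. Part 2 is answered conjecturally by [Sh, Theorems D, E, F]. We reprove these four theorems without using any result of [Sh].

### 1.2. Counting automorphic representations

Write $F_4=\mathbf F_4(\mathbb R)$. Let $V_\lambda$ be its irreducible representation of highest weight $\lambda$, with character $\chi_\lambda$. Let $d(\lambda)$ be the number of level one automorphic representations with archimedean component $V_\lambda$, counted with multiplicity.

**Theorem A** (§3). *The number $d(\lambda)$ is the value on $\chi_\lambda$ of the following combination of conjugacy classes:*
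$$\frac1{3|W(E_8)|}\sum_{w\in W(E_8)}(2-\det w)\langle w\rangle+M_9-\frac13M_8+\frac13\sum_{\text{Table 1}}\Big(\frac{n_1}{12096}+\frac{n_2}{168}\Big)t(a,b)+\sum_{\text{Table 2}}\frac{n_3}{154791}[\theta].$$

The symbols are explicit points of a maximal torus, or combinations of such points, defined in §2 and §3.1.

The proof in [Sh] finds matrix generators of two finite groups and lists their 113 and 49 classes in permutation representations of degrees 738 and 1640. It then matches them with a machine enumeration of 102 rational torsion classes. Here both groups are reduced to subgroups of $\mathrm{Spin}(9)$ and one triality coset each. What remains is a Steinberg character, which is supported on elements of odd order.

### 1.3. The possible Sato–Tate groups

Call a closed connected subgroup $H\subset F_4$ *admissible* if its centralizer is an elementary abelian 2-group and its zero weight has multiplicity 2 in the 26-dimensional representation.

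**Theorem B** (§4). *The proper admissible subgroups form 13 conjugacy classes, listed in Table 3.*

We sort subgroups by the involutions that centralize them. This replaces Losev's conjugacy theorem and the classification of all simple subgroups and their centralizers.

### 1.4. Refining the count

As in [Sh], a star marks a statement that depends on the conjectures recalled in §5.

**Theorem\* C** (§6.2). *The Sato–Tate group of a level one automorphic representation of $\mathbf F_4$ is $F_4$ or a group of Table 3 other than $\mathrm{Spin}(8)$. The multiplicity attached to a regular Arthur parameter is 0 or 1, and is given by Table 4.*

**Theorem\* D** (§6.3). *The number of level one cuspidal representations of $\mathrm{PGL}_{26}$ with Sato–Tate group $F_4$, whose weights are the 26 eigenvalues of $\lambda+\rho$, is given by formula (6.1).*

The numerical tables of [Sh] are values of the functions in Theorems A and D. We have not recomputed them.

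**Remark 1.1** (earlier work). The framework is that of [CR], and the four results are Shan's. Averaging over cosets to avoid enumerating a large group is used for lattices by Chenevier [Ch]. Reducing to parabolic subgroups up to a Steinberg term is a standard device; see [So, We]. The count in Lemma 3.1 is Steinberg's [St]. Subgroups of $F_4$ with finite centralizer are classified in every characteristic by Thomas [Th], and their centralizers are studied through involutions in [LT]. We do not use these classifications.

Section 2 collects standard facts, and §3 and §4 prove Theorems A and B. Section 5 states the conjectures, and §6 proves Theorems C and D.

## 2. The compact group F₄ and its integral models

### 2.1. Standard facts

Let $\mathbb O$ be the real octonions and $J=\mathbb R^3\oplus\mathbb O^3$ the algebra of Hermitian $3\times3$ matrices, so that $F_4=\mathrm{Aut}(J)$. Let $J_0$ be the complexified trace zero part. Write $x$ and $y$ for the characters of $J_0$ and $\mathfrak f_4$. We use the following facts [Yo, Dy].

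**(S1)** There are two classes of involutions.

- Type $B_4$ has centralizer $\mathrm{Spin}(9)$, the stabilizer of a diagonal idempotent. With $V=\mathbb O+\mathbb R$ its vector representation, $J_0=1+V+\mathrm{Spin}\,V$ and $\mathfrak f_4=\Lambda^2V+\mathrm{Spin}\,V$.
- Type $C_3$ has centralizer $(\mathrm{Sp}(1)\times\mathrm{Sp}(3))/\mu_2$. With $A,U$ its standard representations, $J_0=A\otimes U+\Lambda_0^2U$ and $\mathfrak f_4=S^2A+S^2U+A\otimes\Lambda_0^3U$. Here $\Lambda_0$ denotes the primitive part.

Their $(-1)$-eigenspaces in $J_0$ have dimensions 16 and 12. An involution of $\mathrm{SO}(9)$ with $k$ eigenvalues $-1$ lifts to elements of order 4 if $k=2,6$, of type $C_3$ if $k=4$, and of type $B_4$ if $k=8$.

**(S2)** The pointwise stabilizer of $\mathbb R^3$ is $\mathrm{Spin}(8)$, acting on $\mathbb O^3$ by its three 8-dimensional representations. It is the centralizer of its center, and its normalizer is $\mathrm{Spin}(8)\rtimes S_3$.

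**(S3)** The maximal connected subgroups with trivial center are the principal $\mathrm{SO}(3)$ and $G_2\times\mathrm{SO}(3)$. They act on $J_0$ as in rows 11 and 12 of Table 3. The only such subgroup of $G_2$ is its principal $\mathrm{SO}(3)$.

A maximal torus of $\mathrm{Spin}(9)\subset F_4$ is $T=\mathbb R^4/\{n\in\mathbb Z^4:\sum n_i\text{ even}\}$. The long roots are $\pm\theta_i\pm\theta_j$. The short roots $\pm\theta_i$ and $\frac12(\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4)$ are the nonzero weights of $J_0$. Let $W$ be the Weyl group and $[\theta]$ the class of $\theta\in T$. The value $\chi_\lambda(\theta)$ is given by Weyl's character formula in its degenerate form [CR, Proposition 2.1].

### 2.2. The triality coset

Let $\tau\in S_3$ be a 3-cycle. It is a rotation of order 3 in the factor $\mathrm{SO}(3)$ of $G_2\times\mathrm{SO}(3)$. Let $T_2$ be a maximal torus of $G_2$. We describe $h\in T_2$ by angles $(a,b,c)$ with $a+b+c=0$, so that the short roots of $G_2$ are $\pm a,\pm b,\pm c$. Its long roots are, up to sign, the entries of
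$$\delta(h)=(a-b,\;b-c,\;c-a)\in(\mathbb R/\mathbb Z)^3.$$

Every element of $\mathrm{Spin}(8)\tau$ is $\mathrm{Spin}(8)$-conjugate to some $\tau h$ [BD, IV.4]. Those of order 3 form two classes [Ti]. One contains $\tau$, with centralizer $G_2$. The other contains $\tau f$, where $f=(0,\frac13,-\frac13)$, with centralizer $\mathrm{PSU}(3)$. This last group has maximal torus $T_2$ and roots $\pm a,\pm b,\pm c$.

**Lemma 2.1.**

1. *The class of $\tau h$ in $F_4$ is $t(a,b):=[\frac23,a,b,-a-b]$. It depends only on $\delta(h)$, up to permutation and overall sign.*
2. *Put $u(g)=\mathrm{tr}(g^3|\mathbb O)$. Then*
$$y(\tau h)=1+2\textstyle\sum_i\cos2\pi\delta_i,\qquad u(\tau h)=2+2(\cos6\pi a+\cos6\pi b+\cos6\pi c).$$
3. *The centralizer $\mathrm{PSU}(3)$ of $\tau f$ contains no $(\mathbb Z/2)^3$. If $j$ has order 4 in a quaternion subgroup of it, then $\tau fj^2\in t(0,\frac16)$ and $\tau fj\in t(\frac1{12},\frac16)$.*

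*Proof.* (1) The rotation of angle $2\pi\phi$ about a coordinate axis lies in $\mathrm{Spin}(2)\subset\mathrm{Spin}(9)$. Its product with $h$ is $(2\phi,a,b,c)\in T$. Next, $\delta$ determines $h$ up to multiples of $(\frac13,\frac13,-\frac23)$. The reflection
$$\theta\mapsto\theta-\tfrac12\big(\textstyle\sum\theta_i\big)(1,1,1,1),\tag{2.1}$$
followed by a sign change of $\theta_1$, sends $(\frac23,a,b,c)$ to $(\frac23,a-\frac13,b-\frac13,c+\frac23)$ in $T$. The Weyl group of $G_2$ gives the permutations and the sign.

(2) Let $\omega$ be a nontrivial character of $\langle\tau\rangle$, and $V_7$ the 7-dimensional representation of $G_2$. We have $\mathfrak f_4=\mathfrak{so}_8+\mathbb O^3$, $\mathfrak{so}_8=\mathfrak g_2+(\omega+\omega^2)V_7$ and $\mathbb O^3=(1+\omega+\omega^2)(1+V_7)$. So on $\langle\tau\rangle\times T_2$,
$$\mathfrak f_4=(\text{long roots of }G_2)+2\,\mathbb O^3-\omega-\omega^2.\tag{2.2}$$
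This gives $y$, since $\tau h$ has trace 0 on $\mathbb O^3$. The formula for $u$ follows from $(\tau h)^3=h^3$.

(3) A 2-subgroup of $\mathrm{PSU}(3)$ lifts to $\mathrm{SU}(3)$. This excludes $(\mathbb Z/2)^3$ and makes $j$ conjugate to $\mathrm{diag}(1,i,-i)$. So $j^2$ and $j$ are conjugate in $\mathrm{PSU}(3)$ to $(0,-\frac12,\frac12)$ and $(\frac14,-\frac12,\frac14)$. Now add $f$. ∎

### 2.3. Integral models

**Theorem 2.2** (Gross [Gr, Proposition 5.3]; see also [Co, Example 7.4] and [Hö]). *The group $\mathbf F_4$ has two classes of reductive $\mathbb Z$-models. Their groups of integral points are*
$$\Gamma_1=2^2\cdot\Omega_8^+(2)\cdot S_3,\qquad\Gamma_2={}^3D_4(2).3=\mathrm{Aut}({}^3D_4(2)),$$
*of orders $6|W(E_8)|$ and $2^{12}\cdot154791$. The first is the stabilizer of $J_{\mathbb Z}=\mathbb Z^3\oplus\mathbb O_{\mathbb Z}^3$, where $\mathbb O_{\mathbb Z}\simeq E_8$ is Coxeter's order.*

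As for any group with compact real points [CL, §4.4], it follows that
$$d(\lambda)=\dim V_\lambda^{\Gamma_1}+\dim V_\lambda^{\Gamma_2}.\tag{2.3}$$

The representation ring of $F_4$ is generated by $J_0$, $\mathfrak f_4$ and their exterior squares, which are defined over $\mathbb Q$. So all characters of $F_4$ are rational on $\Gamma_i$. In particular, an element of odd order of $\Gamma_i$ is conjugate in $F_4$ to its square.

## 3. Dimensions of spaces of invariants

### 3.1. Averages

We identify a conjugacy class with evaluation at that class. For a finite set $X\subset F_4$, let $\mu_X$ be the mean of the classes of its elements. Thus $\dim V_\lambda^\Gamma=\mu_\Gamma(\chi_\lambda)$.

Suppose that $G/K\simeq S_3$. Let $G'$ be the preimage of a subgroup of order 2, and $K\sigma$ a coset of order 3. Summing over the six cosets gives
$$\mu_G=\mu_{G'}+\tfrac13(\mu_{K\sigma}-\mu_K).\tag{3.1}$$

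Let $g\in\mathrm{SO}(9)$ have eigenvalues $1,e^{\pm2\pi i\theta_j}$. The mean of its two lifts is
$$\langle g\rangle=\tfrac12\big([\theta]+[\theta+(1,0,0,0)]\big).$$
We embed $\mathrm O(8)$ in $\mathrm{SO}(9)$ by $w\mapsto w\oplus\det w$. Since $\langle g\rangle$ depends only on the characteristic polynomial, we may write that polynomial in place of $g$. For $W(E_8)$, the polynomials and class sizes are listed by Carter [Ca].

For the cycle type $\kappa=(k_1,\dots,k_r)$ of an even permutation of 8 or 9 letters, let $M(\kappa)$ be the mean of $\langle\prod(X^{k_i}-\epsilon_i)\rangle$ over all signs with $\prod\epsilon_i=1$. Put
$$M_9=\tfrac1{1512}\big(M(1^9)+63M(1,2^4)+56M(3^3)+216M(1^2,7)+504M(9)+168M(1^3,3^2)+504M(1,2,6)\big),$$
$$M_8=\tfrac1{168}\big(M(1^8)+7M(2^4)+48M(1,7)+56M(1^2,3^2)+56M(2,6)\big).$$

**Table 1.** Classes $t(a,b)$ in the triality cosets.

| $(a,b)$ | $n_1$ | $n_2$ | $y$ | $u$ |
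|---|---|---|---|---|
| (0, 0) | 1 | 1 | 7 | 8 |
| (0, 1/2) | 315 | 7 | −1 | 0 |
| (0, 1/4) | 378 | 0 | −1 | 4 |
| (1/4, 1/4) | 378 | 0 | 3 | 0 |
| (1/8, 3/8) | 1512 | 0 | 1 | 0 |
| (1/8, 1/4) | 1512 | 0 | −1 | 2 |
| (1/7, 2/7) | 1728 | 48 | 0 | 1 |
| (0, 1/3) | 56 | 14 | −2 | 8 |
| (0, 1/6) | 504 | 14 | 2 | 0 |
| (1/12, 1/6) | 3024 | 84 | 0 | 0 |
| (1/9, 1/9) | 672 | 0 | 1 | −1 |
| (1/18, 2/9) | 2016 | 0 | −1 | 3 |

**Table 2.** Classes $[\theta]$ of odd order. Here $q=x(x-1)+2y(x+1)$.

| $\theta$ | $x$ | $y$ | $q$ | $n_3$ |
|---|---|---|---|---|
| 0 | 26 | 52 | 3458 | 1 |
| (2,0,0,0)/3 | −1 | 7 | 2 | −273 |
| (1,1,0,0)/3 | 8 | 7 | 182 | 546 |
| (2,1,1,0)/3 | −1 | −2 | 2 | −4459 |
| (3,2,1,0)/7 | 5 | 3 | 56 | 1053 |
| (4,3,2,1)/9 | 2 | 1 | 8 | −17199 |
| (14,9,6,3)/21 | −1 | 0 | 2 | −7371 |
| (6,2,1,1)/9 | −1 | 1 | 2 | 0 |
| (5,1,1,1)/7 | −2 | 3 | 0 | 1053 |
| (8,3,2,1)/13 | 0 | 0 | 0 | 11907 |
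| (12,5,3,2)/21 | 1 | 0 | 0 | 14742 |

**Lemma 3.1.** *Every element of odd order of $\Gamma_2$ lies in a class of Table 2.*

*Proof.* The number of classes of $F_4$ stable under squaring is
$$\frac1{|W|}\sum_w\#\{\theta\in T:w\theta=2\theta\}=\frac1{|W|}\sum_w\det(2-w)=16,$$
because $\Lambda^k\mathbb R^4$ has no $W$-invariants for $k>0$.

Consider the eleven classes of the table, together with
$$(1,3,0,0)/5,\quad(3,6,5,0)/15,\quad(3,9,5,5)/15,\quad(2,4,8,16)/17,\quad(6,12,24,48)/17.$$
In each case $2\theta$ is a signed permutation of $\theta$ in $T$; for the last four rows of the table, first apply (2.1) to $2\theta$. The five extra classes have $x=1,\ 4,\ -2,\ (1\pm\sqrt{17})/2$. So the sixteen classes are distinguished by their order and by $(x,y)$, and there are no others. Finally, 5 and 17 do not divide $|\Gamma_2|$. ∎

### 3.2. The group Γ₁

The diagonal idempotents are the only $X\in J_{\mathbb Z}$ with $\mathrm{Tr}X=\mathrm{Tr}X^2=1$. Hence $\Gamma_1=K_1\rtimes S_3$ with $K_1\subset\mathrm{Spin}(8)$.

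The stabilizer of one idempotent lies in $\mathrm{Spin}(9)$, preserves $\mathbb O_{\mathbb Z}\subset V$, and has order $2|W(E_8)|$. It is therefore the full preimage of $W(E_8)$, and $K_1$ is the preimage of the rotation subgroup. By (3.1),
$$\mu_{\Gamma_1}=\frac1{3|W(E_8)|}\sum_{w\in W(E_8)}(2-\det w)\langle w\rangle+\frac13\mu_{K_1\tau}.\tag{3.2}$$

For the last term we quote two facts.

- The group $G_2(\mathbb Z)=\mathrm{Aut}(\mathbb O_{\mathbb Z})$ has order 12096 and contains a conjugate of $f$. Its elements of order prime to 3 have the angles, and the numbers $n_1$, shown in the first seven rows of Table 1 [CR, §8].
- A triality coset of $\Omega_8^+(2)$ contains two classes of elements of order 3. Their centralizers are $G_2(2)$ and $\mathrm{PGU}_3(2)=3^2\rtimes\mathrm{SL}_2(3)$ ([Ti]; [GLS, Theorem 4.7.3]).

The second fact also holds for $K_1\tau$, because $\tau$ acts on the center $2^2$ without nontrivial fixed points.

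**Proposition 3.2.** $\mu_{K_1\tau}=\frac1{12096}\sum n_1\,t(a,b)$.

*Proof.* Sort the elements $g\in K_1\tau$ by their 3-part $s$, which also lies in $K_1\tau$. The $K_1$-class of $s$ contributes $|C_{K_1}(s)|^{-1}\sum_k[sk]$, where $k$ runs over the elements of $C_{K_1}(s)$ of order prime to 3.

For $s=\tau$ the centralizer is $G_2(\mathbb Z)$, which gives the first seven rows.

The other class of order 3 is that of $\tau f$. Its centralizer has order 216. The relevant $k$ are the identity, 9 involutions and 54 elements of order 4, all lying in quaternion subgroups. Lemma 2.1(3) gives the next three rows.

Now let $s^3\ne1$, and conjugate $g$ to $\tau h$. By (2.2), the multiset $\{e^{\pm2\pi i\delta_k}\}$ is Galois stable. No $\delta_k$ has order divisible by 9: the 3-parts would then exhaust the primitive ninth roots of unity, whereas $\sum\delta_k=0$ and $\pm1\pm2\pm4\not\equiv0\pmod 9$.

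Since $s^3\ne1$, the 3-part of $\delta$ is therefore $(0,\frac13,-\frac13)$ up to order. Then $\{\pm\delta_2,\pm\delta_3\}$ is Galois stable, so $\delta_2,\delta_3$ have order 3, 6 or 12. This leaves
$$\delta=(0,\tfrac13,-\tfrac13),\quad(\tfrac12,\tfrac16,\tfrac13),\quad(0,\tfrac16,-\tfrac16),\quad(\tfrac12,\tfrac1{12},\tfrac5{12}),$$
with $(y,u)=(1,-1),(-1,3),(5,3),(-1,1)$. The first two are the last two rows of Table 1. The functions $1,y,y^2,u$ are independent on these four classes, so their means determine the four remaining coefficients.

The mean of a character over $K_1\tau$ is the trace of $\tau$ on the $K_1$-invariants. On this coset, $y$, $y^2$ and $u$ are the characters of $\mathfrak{so}_8=\Lambda^2\mathbb O$, of its tensor square, and of the tensor product of the three copies of $\mathbb O$.

The $\Lambda^k\mathbb O$ are distinct irreducible representations of $W(E_8)$ [Bo, V, §2, Exercise 3]. Twisting by $\det$ exchanges $k$ and $8-k$, so they stay irreducible on $K_1$ for $k\le3$. The product of the two half-spin representations is $\Lambda^1\mathbb O+\Lambda^3\mathbb O$. So the three spaces of invariants are zero, the line of the Killing form, and the line of the trilinear trace form. Both lines are fixed pointwise by $\tau$.

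The means of $1,y,y^2,u$ are thus $1,0,1,1$. Table 1 has these means. ∎

### 3.3. The parabolic subgroups of Γ₂

We use the standard structure of ${}^3D_4(2)$ as a group of Lie type ([Ti]; [Wi, §4.6]).

Its building $\Delta$ is a bipartite graph of diameter 6 and girth 12, with valencies 9 and 3. The group $\Gamma_2$ is transitive on edges. The stabilizers of the two ends of an edge are
$$P=R_P\rtimes\mathrm{P\Gamma L}_2(8),\qquad Q=R_Q\rtimes(S_3\times F_{21}),\qquad F_{21}=\mathbb F_8^\times\rtimes\mathrm{Gal}(\mathbb F_8/\mathbb F_2).$$
They act on the edges at their vertices as on $\mathbb P^1(\mathbb F_8)$ and $\mathbb P^1(\mathbb F_2)$. Each radical is simply transitive on the opposite vertices, those at distance 6, and each complement fixes one of them.

The group $R_P$ is extraspecial of order $2^9$, with center $\langle z\rangle$. The group $R_Q$ has a $Q$-stable series with factors
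$$Z=\mathbb F_2^2,\qquad\mathbb F_8,\qquad\mathbb F_2^2\otimes\mathbb F_8,$$
where $z\in Z\subset R_P$. Here $S_3$ acts naturally on $\mathbb F_2^2$. On each $\mathbb F_8$, the Galois group acts naturally and $\mathbb F_8^\times$ acts by a nontrivial character. Put $K_2=R_Q\rtimes F_{21}$.

**Lemma 3.3.** *After conjugation, $Z$ is the center of $\mathrm{Spin}(8)$. Moreover $\mu_P=M_9$ and $\mu_{K_2}=M_8$.*

*Proof.* The faithful irreducible representation of $R_P$ has dimension 16. So $z$ has type $B_4$, and $P\subset\mathrm{Spin}(9)$. In a suitable basis, $R_P/\langle z\rangle\simeq(\mathbb Z/2)^8$ is the whole diagonal subgroup of $\mathrm{SO}(9)$. Thus $P/R_P$ permutes the nine axes faithfully. It is transitive, since it has an element of order 9.

The involutions of $Z$ are conjugate in $Q$. By (S1), $Z/\langle z\rangle$ is then generated by a diagonal matrix with eight entries $-1$. So $Z$ is the center of $\mathrm{Spin}(8)$.

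The groups $P\cap Q$ and $K_2$ respectively normalize and centralize $Z$, and have indices 9 and 18 in $P$. They are therefore the stabilizers of the ninth axis and of the ninth basis vector. Consequently $P$ consists of all lifts of the signed permutation matrices of determinant 1 over $\mathrm{P\Gamma L}_2(8)$, acting on $\mathbb P^1(\mathbb F_8)$.

The group $\mathrm{SL}_2(8)$ has $1,63,56,216,168$ elements of types $(1^9),(1,2^4),(3^3),(1^2,7),(9)$. By Lang's theorem, the classes in each of the other two cosets correspond to those of $\mathrm{SL}_2(2)$. They have proportions $\frac16,\frac12,\frac13$, and are represented by $\xi\mapsto\xi^2$, $\xi^2+1$, $1/(\xi^2+1)$ or by the inverse maps. Their types are $(1^3,3^2),(1,2,6),(9)$. This gives $M_9$.

Weighting each type by its number of fixed points, and deleting one fixed point, gives $M_8$. ∎

**Lemma 3.4.** *After conjugation in $\mathrm{Spin}(8)$ we have $\tau\in Q$, and $\mu_{K_2\tau}=\frac1{168}\sum n_2\,t(a,b)$.*

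*Proof.* Let $s\in Q$ have odd order. By Schur–Zassenhaus, the odd part of any element of $R_Qs$ is $R_Q$-conjugate to $s$. So $\mu_{R_Qs}=\mu_{C(s)s}$, where $C(s)$ is the centralizer in $R_Q$. By coprime action, the factors of $C(s)$ are the fixed spaces of $s$ on the three factors of $R_Q$.

One of the two 3-cycles of the factor $S_3$ lies in $\mathrm{Spin}(8)\tau$. Its centralizer in $R_Q$ is $(\mathbb Z/2)^3$, so by Lemma 2.1(3) we may take it to be $\tau$. Then $F_{21}\subset G_2$. We take $s=\tau k$ for each $k\in F_{21}$.

- For $k=1$, the mean is $\frac18\big(t(0,0)+7t(0,\frac12)\big)$.
- The 6 elements of order 7 have cycle type $(1,7)$, and $C(s)=1$. The mean is $t(\frac17,\frac27)$.
- The 14 elements of order 3 have cycle type $(1^2,3^2)$, so they are conjugate to $f$ in $G_2$. The fixed spaces have orders $1,2,4$, and $\tau$ acts nontrivially on the last. So $C(s)$ has order 8 and an automorphism of order 3. It is not $(\mathbb Z/2)^3$, hence it is quaternion. The mean is $\frac18\big(t(0,\frac13)+t(0,\frac16)+6t(\frac1{12},\frac16)\big)$.

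Averaging over $k$ proves the lemma. ∎

### 3.4. The Steinberg term

Let $\mathrm{St}$ be the character of $H_1(\Delta,\mathbb C)$. It is irreducible of degree $2^{12}$ [So]. By the Lefschetz formula, $1-\mathrm{St}(g)$ is the number of fixed vertices minus the number of fixed edges.

Write $\mu_{\Gamma_2}=\mu'+\mu''$, where $\mu'$ weights each $g$ by $1-\mathrm{St}(g)$ and $\mu''$ weights it by $\mathrm{St}(g)$. Frobenius reciprocity and (3.1) give
$$\mu'=\mu_P+\mu_Q-\mu_{P\cap Q}=M_9-\tfrac13M_8+\tfrac13\mu_{K_2\tau}.\tag{3.3}$$

**Proposition 3.5.** $\mu''=\frac1{154791}\sum n_3[\theta]$.

*Proof.* Suppose that $g$ fixes a vertex $v$, together with $e$ edges at $v$ and $o$ vertices opposite to $v$. The ball of radius 5 about $v$ is a tree. Geodesics match the edges at any opposite vertex with the edges at $v$. Hence
$$\mathrm{St}(g)=o\,(e-1).\tag{3.4}$$

*Elements of even order.* If such a $g$ has $o>0$, it is conjugate into the complement, where elements of even order have $e=1$. So $\mathrm{St}(g)=0$ whenever $g$ fixes a vertex.

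It always does. The involution in $\langle g\rangle$ fixes a vertex, since $[\Gamma_2:P]=819$ is odd. Its fixed graph therefore has Euler characteristic 1. That graph is connected, since any two vertices of $\Delta$ are joined by 1, 3 or 9 geodesics. So it is a tree, and $g$ fixes its center.

*Elements of odd order fixing a vertex.* The identity has coefficient $2^{12}/|\Gamma_2|=1/154791$. In general, by coprime action, $o$ is the order of the centralizer of $g$ in the radical. This order is $2^r$ if $g\in P$ has $r$ cycles on the axes. For $g\in K_2\tau$ it was found in Lemma 3.4.

The mean $M(\kappa)$ contains a class of odd order only when all $r$ parts of $\kappa$ are odd. It then contains one, with coefficient $2^{-r}$. So (3.3) and (3.4) give:

| class | occurs as | $\mathrm{St}$ | coefficient in $\mu'$ |
|---|---|---|---|
| (2,0,0,0)/3 | $t(0,0)$ | −8 | 1/504 |
| (1,1,0,0)/3 | $(1^3,3^2)$ | 64 | 1/288 − 1/144 |
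| (2,1,1,0)/3 | $(3^3)$ and $t(0,\frac13)$ | −8 | 1/216 + 1/36 |
| (3,2,1,0)/7 | $(1^2,7)$ | 8 | 1/56 − 1/42 |
| (4,3,2,1)/9 | $(9)$ | −2 | 1/6 |
| (14,9,6,3)/21 | $t(\frac17,\frac27)$ | −1 | 2/21 |

Multiplying the last column by $\mathrm{St}/(1-\mathrm{St})$ gives the contribution of these elements to $\mu''$. With the identity, this accounts for the first seven rows of Table 2.

*Elements fixing no vertex.* They have odd order and $\mathrm{St}=1$. By Lemma 3.1, they contribute a nonnegative combination $\xi$ of the classes of Table 2.

The functions $1,x,y,q$ are combinations of characters of degree at most $26\cdot52<2^{12}$. So $\mu''$ vanishes on them. Direct summation shows that $\sum n_3[\theta]$ also vanishes on them. On these four functions, $\xi$ therefore agrees with the part of the claimed formula given by the last three rows.

In particular $\xi(q)=0$. Since $q>0$ on the first eight rows, $\xi$ is supported on the last three. There $1,x,y$ are independent, which determines $\xi$. ∎

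### 3.5. The formula

*Proof of Theorem A.* Formula (3.2) and Proposition 3.2 give $\mu_{\Gamma_1}$. Formula (3.3), Lemma 3.4 and Proposition 3.5 give $\mu_{\Gamma_2}$. Add them and use (2.3). ∎

**Example 3.6.** The coefficient in $\mu_{\Gamma_2}$ of the involutions of type $B_4$ is
$$\frac{19}{512\cdot1512}-\frac13\cdot\frac3{256\cdot168}=\frac{819}{|\Gamma_2|}.$$
For type $C_3$ one finds $68796/|\Gamma_2|$. Both agree with the machine counts in [Sh].

## 4. Admissible subgroups

We describe a semisimple subgroup $H$ through representations of its simply connected cover $\widetilde H$. The letters $A,B,C,D$ denote the standard representations of distinct factors $\mathrm{SU}(2)$. We write $U_4,U_6,V_7,V_8,V_9$ for those of $\mathrm{Sp}(2)$, $\mathrm{Sp}(3)$, $G_2$, $\mathrm{Spin}(8)$, $\mathrm{Spin}(9)$. Tensor products are written with a dot.

**Table 3.** Rows 1–7 lie in $(\mathrm{Sp}(1)\times\mathrm{Sp}(3))/\mu_2$ and are given by $Y=A+U$. Rows 8–10 lie in $\mathrm{Spin}(9)$ and are given by $V$.

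| | $H$ | $J_0$ |
|---|---|---|
| 1 | $A+U_6$ | $A\cdot U_6+\Lambda_0^2U_6$ |
| 2 | $A+S^5B$ | $A\cdot S^5B+S^8B+S^4B$ |
| 3 | $A+S^2B\cdot C$ | $A\cdot S^2B\cdot C+S^2B\cdot S^2C+S^4B$ |
| 4 | $A+S^2A\cdot C$ | $S^3A\cdot C+A\cdot C+S^2A\cdot S^2C+S^4A$ |
| 5 | $A+B+U_4$ | $1+A\cdot B+(A+B)\cdot U_4+\Lambda_0^2U_4$ |
| 6 | $A+B+S^3C$ | $1+A\cdot B+(A+B)\cdot S^3C+S^4C$ |
| 7 | $A+B+C+D$ | $1+1+{}$the six products of two letters |
| 8 | $V_9$ | $1+V_9+\mathrm{Spin}$ |
| 9 | $S^2A\cdot S^2B$ | $1+S^2A\cdot S^2B+S^3A\cdot B+A\cdot S^3B$ |
| 10 | $1+V_8$ | $1+1+V_8+\mathrm{Spin}^++\mathrm{Spin}^-$ |
| 11 | principal $\mathrm{SO}(3)$ | $S^{16}A+S^8A$ |
| 12 | $G_2\times\mathrm{SO}(3)$ | $V_7\cdot S^2A+S^4A$ |
| 13 | (principal in $G_2$) $\times\,\mathrm{SO}(3)$ | $S^6B\cdot S^2A+S^4A$ |

### 4.1. The classification

*Proof of Theorem B.* Let $H$ be proper and admissible, with centralizer $\mathcal Z$. It is semisimple, since $\mathcal Z$ is finite.

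A homomorphism to $\mathrm{Sp}(n)$ or $\mathrm{SO}(9)$ is determined up to conjugacy by the standard representation. If its centralizer is finite, that representation is a sum of distinct irreducibles, all symplectic or all orthogonal respectively.

*Case 1: $\mathcal Z$ contains an involution of type $C_3$.* Then $A$ is irreducible. The irreducible symplectic representations of dimension at most 6 have the forms $B$, $U_4$, $S^3B$, $U_6$, $S^5B$ and $S^2B\cdot C$.

The zero weight already occurs twice in $\Lambda_0^2U$ for the full torus of $\mathrm{Sp}(3)$. So no two summands of $Y$ share a weight. This forbids every coincidence of letters except the one in row 4. We obtain rows 1–7.

*Case 2: $\mathcal Z\ne1$, and all its involutions have type $B_4$.* The zero weight occurs once in $V$ and not in $\mathrm{Spin}\,V$. So exactly one summand of $V$ has odd dimension. Acting by $-1$ on a nonzero subrepresentation of even dimension produces an element of $\mathcal Z$. By (S1), that dimension must be 8. Hence $V$ is irreducible, or is $1$ plus an irreducible without zero weight.

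Besides rows 8–10, the candidates are $S^8A$, $1+A\cdot U_4$, $1+A\cdot S^3B$, and $1$ plus the spin representation of $\mathrm{Spin}(7)$. In each of these, the four pairs of opposite weights have representatives summing to zero. This gives a zero weight in $\mathrm{Spin}\,V$, so they are excluded.

*Case 3: $\mathcal Z=1$.* By (S3), $H$ is row 11 or lies in $G_2\times\mathrm{SO}(3)$. In the second case both projections have trivial centralizer. So $H$ is row 12, row 13, or the diagonal of row 13. The diagonal has zero weight of multiplicity 4.

*Converse.* In each row the zero weight occurs twice, and the nontrivial summands of $J_0$ are self-dual and distinct. An element $g$ of the centralizer acts on each of them by a sign. So $g^2$, conjugated into $T$, is killed by at least 22 of the 24 short roots. These generate the weight lattice, so $g^2=1$. Thus every row is admissible.

The pairs $(\widetilde H,J_0)$ are pairwise non-isomorphic, so the 13 classes are distinct. ∎

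### 4.2. Centralizers and conjugacy

**Proposition 4.1.**

1. *In rows 1–7, the conjugacy class of $\widetilde H\to F_4$ depends only on $Y$. So any 2-dimensional summand of $Y$ can play the role of $A$.*
2. *In rows 1–7, $\mathcal Z$ is generated by the involutions $s_A,s_B,\dots$ of type $C_3$ attached to these summands. In rows 8 and 9 it is the center of $\mathrm{Spin}(9)$. In rows 11–13 it is trivial.*
3. *Two homomorphisms from a compact group to $F_4$ with admissible images are conjugate if they are equivalent on $J_0$.*

*Proof.* (1) If $U=B+U'$, the map factors through $\mathrm{Sp}(1)\times\mathrm{Sp}(1)\times\mathrm{Sp}(2)$. The roots of these factors are $\pm(\theta_1+\theta_2)$, $\pm(\theta_1-\theta_2)$, and those involving only $\theta_3,\theta_4$. The reflection $\theta_2\mapsto-\theta_2$ exchanges the first two factors and preserves the third.

(2) Since $\mathcal Z$ is abelian, it lies in the centralizer of any of its involutions. In rows 1–7, Schur's lemma identifies it with the signs on the summands of $Y$, modulo the overall sign. At most one summand has dimension greater than 2, so the stated involutions generate. Rows 8 and 9 follow from Schur's lemma for $V$. In rows 11–13, $J_0$ has no subrepresentation of dimension 12 or 16, so $\mathcal Z$ has no involution.

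(3) The two maps have the same kernel. Their images are therefore both $F_4$, or lie in the same row. After conjugation, the maps differ by an automorphism of $H$ preserving $J_0$.

By Table 3, the outer automorphisms with this property are the permutations of the 2-dimensional summands in rows 5–7, the exchange in row 9, and $S_3$ in row 10. They are realized in $F_4$ by part (1), by $\mathrm{Spin}(9)$, and by (S2), respectively. ∎

## 5. Arthur's conjectures

We assume the conjectures used in [Sh]; see [Ar1], [CR, Appendix B] and [CL].

**The Langlands group.** There is a compact group $\mathcal L_{\mathbb Z}$, equipped with Frobenius classes and a map from the Weil group $W_{\mathbb R}=\mathbb C^\times\cup j\mathbb C^\times$. Its irreducible $n$-dimensional representations correspond to the level one cuspidal representations of $\mathrm{PGL}_n$, compatibly with local parameters. It is connected, and its homomorphisms to semisimple groups lift to simply connected covers.

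**Parameters.** The dual group again has type $F_4$. A parameter is a conjugacy class of maps $\psi:\mathcal L_{\mathbb Z}\times\mathrm{SU}(2)\to F_4$ with finite centralizer $\mathcal Z$. Its image $H$ is its Sato–Tate group. It is *tempered* if it is trivial on $\mathrm{SU}(2)$. We write $[d]$ for the $d$-dimensional irreducible representation of this $\mathrm{SU}(2)$.

The infinitesimal character of $\psi$ is $\Lambda=\nu+d\psi(\mathrm{diag}(\frac12,-\frac12))$, where $\psi(z)=z^\nu\bar z^{\nu'}$ on $\mathbb C^\times$. Call $\psi$ *regular* if $\Lambda=\lambda+\rho$ for a dominant weight $\lambda$. It then defines a representation $\pi_\psi$, with archimedean component $V_\lambda$ and the Satake parameters of $\psi$.

**The multiplicity formula.** The multiplicity of $\pi$ is the number of $\psi$ with $\pi_\psi=\pi$ and $\rho_\Lambda|_{\mathcal Z}=\varepsilon_\psi$. Here $\rho_\Lambda$ is the half-sum of the roots that are positive on $\Lambda$. The sign $\varepsilon_\psi(s)$ is the product of the root numbers $\varepsilon(\pi')$ over the self-dual summands $\pi'[d]$ of the $(-1)$-eigenspace of $s$ in $\mathfrak f_4$.

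The following argument is standard; compare [CL, §8.4.14].

**Lemma\* 5.1.** *The image of a regular parameter is admissible.*

*Proof.* The image is connected. No root vanishes on $\Lambda\in\mathrm{Lie}(H)_{\mathbb C}$, so the zero weight occurs exactly twice in $J_0$. Moreover $\mathcal Z$ lies in the maximal torus centralizing $\Lambda$.

Since $\nu$ has real eigenvalues and $H$ is compact, $\nu'=-\nu$. So $\psi\big(j,\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\big)$ sends $\Lambda$ to $-\Lambda$, and acts on that torus as $-1\in W$. It commutes with $\mathcal Z$, which therefore has exponent at most 2. ∎

## 6. Classification of global Arthur parameters

### 6.1. The two characters

The *Hodge weights* of a representation of $\widetilde H$ are the eigenvalues of $2\Lambda$. We write $a,b,c$ for the positive Hodge weights of $A,B,C$, and $w_1>w_2>\cdots$ for those of $U_4$, $U_6$ or $V_9$.

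Those of $A,B,C,U_4,U_6$ are odd [CL, §8.2]. Either $A=[2]$ and $a=1$, or $A$ comes from a cusp form of weight $a+1$ and $a\ge11$.

All representations of $\widetilde H$ are self-dual. A summand $\pi'[d]$ with $d$ odd contributes nothing to $\varepsilon_\psi$. Indeed, either $\pi'$ is orthogonal and has root number 1 [Ar2, Theorem 1.5.3], or the summand has even multiplicity. For $d$ even, [CL, §8.2.21–22] gives
$$\varepsilon(\pi')=\prod_w\eta(w),\qquad\eta(w)=(-1)^{(w+1)/2},$$
where $w$ runs over the positive Hodge weights of $\pi'$. Let $\varepsilon(N)$ be the product of these signs over the summands of $N$ with $d$ even.

**Proposition\* 6.1.** *Let $s\in\mathcal Z$ be an involution.*

1. *Suppose $s$ has type $B_4$, and $V$ has Hodge weights $0,\pm v_1,\dots,\pm v_4$. Then $\varepsilon_\psi(s)=\varepsilon(\mathrm{Spin}\,V)$ and*
$$\rho_\Lambda(s)=-\mathrm{sgn}\,\Pi(v_1,v_2,v_3,v_4),\qquad\Pi=\textstyle\prod(v_1\pm v_2\pm v_3\pm v_4).$$
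2. *Suppose $s$ has type $C_3$, and $U$ has Hodge weights $\pm v_1,\pm v_2,\pm v_3$. Then $\varepsilon_\psi(s)=\varepsilon(A\cdot\Lambda_0^3U)$ and $\rho_\Lambda(s)=(-1)^n$. Here $n$ counts those of the seven numbers $|v_i|$, $|v_1\pm v_2\pm v_3|$ that exceed $a$.*

*Proof.* The values of $\varepsilon_\psi$ follow from (S1).

When $\Lambda$ crosses the wall of a root $\alpha$, the weight $\rho_\Lambda$ changes by $\pm\alpha$. So $\rho_\Lambda(s)$ is a constant times the sign of $\prod\alpha(\Lambda)$, where the product takes one root from each pair $\pm\alpha$ with $\alpha(s)=-1$. These roots are the weights of $\mathrm{Spin}\,V$, or of $A\cdot\Lambda_0^3U$.

It remains to fix the constant. In (1), take $v_1$ large and $v_2>v_3>v_4>0$. Then $\rho_\Lambda=\frac12(11,5,3,1)$, and $\rho_\Lambda(s)=-1$. In (2), take $a$ large. Then $\rho_\Lambda$ pairs with the coroot of $\mathrm{Sp}(1)$ to $1+14/2=8$, and $\rho_\Lambda(s)=1$. ∎

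The polynomial $\Pi$ is symmetric. For $v_1>v_2>v_3>v_4>0$, it is negative exactly when $|v_1-v_2-v_3|<v_4$.

### 6.2. The multiplicities

Lift $\psi$ to $\widetilde H$. The image of $\mathrm{SU}(2)$ is normal, so it is trivial or one simple factor. The group $\mathcal L_{\mathbb Z}$ maps onto the product of the other factors. So either $\psi$ is tempered, or exactly one letter is $[2]$.

**Table 4.** The condition for a regular parameter to have multiplicity 1. Interchangeable letters other than $[2]$ are ordered by decreasing weight. In row 6, $(w_1,w_2)=(3c,c)$.

| row | tempered | not tempered |
|---|---|---|
| 1 | an even number of the $w_i$ and $\lvert w_1\pm w_2\pm w_3\rvert$ exceed $a$ | $A=[2]$: $\eta(w_1)\eta(w_2)\eta(w_3)(w_1-w_2-w_3)<0$ |
| 2 | $a>9b$ or $5b<a<7b$ | $A=[2]$: $\eta(b)=1$. $B=[2]$: always |
| 3 | an even number of $3c$, $\lvert2b\pm c\rvert$, $\lvert4b\pm c\rvert$ exceed $a$ | $A=[2]$: $\eta(c)(c-2b)(c-4b)>0$. $B=[2]$: $a>3c$. $C=[2]$: $(a-2b)(a-4b)>0$ |
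| 4 | $3c<a$ or $a<c<5a$ | always |
| 5, 6 | $a>w_1>b>w_2$ and $\lvert a-w_1-b\rvert>w_2$; or $w_1>a>w_2>b$ and $\lvert w_1-a-w_2\rvert<b$ | $B=[2]$: $\mathrm{sgn}((a-w_1)(a-w_2))=-\eta(w_1)\eta(w_2)=\eta(a)\,\mathrm{sgn}(\lvert a-w_1\rvert-w_2)$. $C=[2]$: $\eta(a)=1$, $\eta(b)=-1$ |
| 7 | never | $D=[2]$: $\eta(a)=-\eta(b)=\eta(c)=\mathrm{sgn}(a-b-c)$ |
| 8 | $\lvert w_1-w_2-w_3\rvert<w_4$ | does not occur |
| 9 | $a<3b$ | $B=[2]$: $\eta(a)=1$ |
| 10 | never | does not occur |
| 11–13 | always | always |
| $F_4$ | always | does not occur |

*Proof of Theorem C.* By Jacquet–Shalika [CL, Proposition 6.4.5], $\pi_\psi$ determines the action of $\psi$ on $J_0$. By Lemma 5.1 and Proposition 4.1(3), it therefore determines $\psi$. So the multiplicity is 0 or 1, and it is 1 when $\mathcal Z$ is trivial.

In rows 7 and 10, $\mathcal Z$ contains the center of $\mathrm{Spin}(8)$. This center is $W$-stable, and $\frac12(11,5,3,1)$ is nontrivial on it. So every $\rho_\Lambda$ is nontrivial on it. Tempered parameters have $\varepsilon_\psi=1$, which gives the two entries "never" and excludes $\mathrm{Spin}(8)$.

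The other entries come from applying Proposition 6.1 to the generators in Proposition 4.1(2). Comparing weights gives
$$\Lambda_0^3(S^5B)=S^9B+S^3B,\quad\Lambda_0^3(S^2B\cdot C)=S^4B\cdot C+S^3C,\quad\Lambda_0^3(B+U')=U'+B\cdot\Lambda_0^2U'.$$
For $m>0$ odd and $k>0$ even, we have
$$\eta(3m)=-\eta(m),\qquad\eta(m+k)\,\eta(|m-k|)=\mathrm{sgn}(m-k).$$
By regularity, $a$ differs from each of the seven numbers in Proposition 6.1(2). So consecutive odd integers among them lie on the same side of $a$, and $n=7$ when $A=[2]$.

In the tempered case we require $\rho_\Lambda=1$. Rows 1–4, 8 and 9 are direct substitutions. In rows 5 and 6,
$$\rho_\Lambda(s_A)=\mathrm{sgn}\big(\Pi(a,b,w_1,w_2)(a-b)(a-w_1)(a-w_2)\big),$$
and symmetrically for $s_B$. Both signs are positive exactly in the two listed ranges.

In the non-tempered case the pairs $(\rho_\Lambda(s),\varepsilon_\psi(s))$ are as follows.

- *Rows 1–4 with $A=[2]$.* Here $\rho_\Lambda(s)=-1$. The values of $\varepsilon_\psi(s)$ are, in order, $\eta(w_1)\eta(w_2)\eta(w_3)\,\mathrm{sgn}(w_1-w_2-w_3)$, $-\eta(b)$, $-\eta(c)\,\mathrm{sgn}((c-2b)(c-4b))$ and $-1$.
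- *Rows 2 and 3 with $B=[2]$.* The pairs are $(1,1)$ and $(\mathrm{sgn}(a-3c),1)$.
- *Rows 3 and 4 with $C=[2]$.* The pair is $(1,\mathrm{sgn}((a-2b)(a-4b)))$, with $b=a$ in row 4.
- *Rows 5 and 6 with $B=[2]$.* Put $e=\eta(a)\,\mathrm{sgn}(|a-w_1|-w_2)$. Then $s_A$ gives $(\mathrm{sgn}((a-w_1)(a-w_2)),e)$, and $s_B$ gives $(-1,\eta(w_1)\eta(w_2)e)$.
- *Row 6 with $C=[2]$.* The involutions $s_A,s_B$ give $(1,\eta(a))$ and $(-1,\eta(b))$.
- *Row 7.* Put $e=\mathrm{sgn}(a-b-c)$. Then $s_A,s_B,s_C$ give $(1,\eta(a)e)$, $(-1,\eta(b)e)$ and $(1,\eta(c)e)$.
- *Row 9.* The pair is $(-1,-\eta(a))$.

Equating the two members of each pair gives the table. ∎

### 6.3. Representations with Sato–Tate group F₄

Fix $\lambda$. A *shape* consists of a row of Table 3, a choice of at most one letter to be $[2]$, and Hodge weights for the remaining simple factors $L$ of $\widetilde H$. Shapes are taken up to interchangeable letters. We keep those for which $\Lambda$ is conjugate to $\lambda+\rho$ and the condition of Table 4 holds. There are finitely many.

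Let $N_L(w)$ be the number of conjugacy classes of surjections $\mathcal L_{\mathbb Z}\to L$ with Hodge weights $w$. For $L=\mathrm{SU}(2)$ it is $\dim S_{w+1}(\mathrm{SL}_2(\mathbb Z))$. For the other factors it counts the cuspidal representations with Sato–Tate group $\mathrm{Sp}(2)$, $\mathrm{Sp}(3)$, $G_2$ or $\mathrm{SO}(9)$. As in [Sh], these numbers are supplied by [CR, Ta]. The formula of Theorem D is
$$F_4(\lambda)=d(\lambda)-\sum_{\text{shapes}}\ \prod_LN_L(w_L).\tag{6.1}$$
When two factors $\mathrm{SU}(2)$ have the same weight, $N^2$ is to be replaced by $N(N-1)$. Regularity allows this only for $a=b$ in row 3.

*Proof of Theorem D.* By Goursat's lemma, surjections onto the simple factors are jointly surjective exactly when they are pairwise inequivalent. By Proposition 4.1(3) and Theorem C, the sum in (6.1) counts the automorphic representations with archimedean component $V_\lambda$ and proper Sato–Tate group. So the right side counts the surjections $\mathcal L_{\mathbb Z}\to F_4$ with infinitesimal character $\lambda+\rho$, up to conjugacy.

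Composing with $J_0$ identifies these surjections with cuspidal representations of $\mathrm{PGL}_{26}$ with Sato–Tate group $F_4$, since every automorphism of $F_4$ is inner.

Finally, as observed in [Sh], the 26 weights determine $\Lambda$. Indeed, for dominant $\Lambda=(\theta_1,\dots,\theta_4)$ the four largest are $\theta_1$, $\frac12(\theta_1+\theta_2+\theta_3\pm\theta_4)$ and $\frac12(\theta_1+\theta_2-\theta_3+\theta_4)$, and these linear forms are independent. ∎
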